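\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{url}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Most powerful rank tests can be inadmissible --\\
A characterization of admissible rank tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonparametric two-sample problem is invariant under increasing transformations, and its finite-sample optimality theory is largely a theory of rank tests. Whether optimal rank tests are admissible among all tests is a long-standing question. We show that in general they are not. For almost every level and all large samples of comparable size, we exhibit a rank test which is most powerful among rank tests against an explicit stochastically ordered alternative, is admissible among rank tests, and is nevertheless dominated. The dominating test has the same size and at least the same power against every pair of continuous distributions, so the result covers both the one-sided and the omnibus problem. Besides the ranks, it uses only the numbers of observations in a bounded number of fixed intervals. We then prove that in the omnibus problem every inadmissible rank test is dominated by a test based on ranks and interval counts. This gives a necessary and sufficient condition for admissibility. The counterexample rests on an ANOVA decomposition of a conditional likelihood ratio, and the characterization on Ramsey's theorem.
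\end{abstract}

\section{Introduction}

When two samples from unknown continuous distributions are compared, invariance under increasing transformations reduces the data to their ranks. The rank vector takes finitely many values and is uniform under the null hypothesis, so the Neyman--Pearson lemma applies to it. This is how \citet{hoe51} obtained most powerful rank tests, a theory developed further by \citet{leh53} and \citet{sav56}. All these optimality statements compare rank tests with each other.

For a finite group, averaging shows that an invariant test which is admissible among invariant tests is admissible among all tests. For groups of linear transformations this can fail, as shown by examples of Stein; see \citet[Chapter 6]{lr05}. No averaging is available for the group of increasing transformations, and the admissibility of rank tests among all tests is an old question. It is usually asked for the Wilcoxon test. The note \citep{note10} quotes that case as a ``difficult and unsolved problem'' and announces a positive answer for this one test under an assumption on ties. Behind it lies a general question: \emph{is a test that is admissible among rank tests always admissible?} We know of no earlier proof or counterexample. The difficulty for a counterexample is that the competing test has to be at least as powerful against all alternatives at once.

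We answer the general question negatively, for both one-sided and omnibus alternatives (Theorem~\ref{th:main} and Corollary~\ref{cor:main}). For omnibus alternatives we also determine what has to be checked instead. A rank test is admissible exactly when it is admissible in each of finitely many rank experiments, in which the numbers of observations between fixed cut points are prescribed (Theorem~\ref{th:char}). Admissibility among rank tests is the case with no cut point.

Section~\ref{sec:rank} fixes the setting and introduces cut points. Section~\ref{sec:adm} gives an inequality between probabilities of rank patterns, then the counterexample, then the characterization. The longer proofs are collected in the appendix.

\section{Rank tests in the two-sample problem}\label{sec:rank}

Let $X_1,\ldots,X_m\sim F$ and $Y_1,\ldots,Y_n\sim G$ be independent, where $F$ and $G$ are continuous distribution functions on $\R$, and let $N=m+n$. Write $Z=(Z_1<\cdots<Z_N)$ for the pooled ordered sample. The ranks are recorded by the word $W$ whose $i$-th letter is $\mathsf x$ or $\mathsf y$ according to the sample containing $Z_i$. It lies in the set $\W$ of words with $m$ letters $\mathsf x$ and $n$ letters $\mathsf y$. A test is a Borel function of the data with values in $[0,1]$, and a \emph{rank test} is a test which is a function of $W$. The null hypothesis is $F=G$. Under it $W$ is independent of $Z$ and has the uniform law $\PP_0$ on $\W$. The one-sided and omnibus alternatives are
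\[
K_1=\{(F,G): G\le F,\ G\ne F\},\qquad K_2=\{(F,G):G\neq F\}.
\]

\subsection{Admissibility and most powerful rank tests}

\begin{definition}[Admissibility]
Let $K$ be $K_1$ or $K_2$. A test $\psi$ dominates a test $\phi$ against $K$ if $\EE_{F,F}\psi\le \EE_{F,F}\phi$ for all $F$ and $\EE_{F,G}\psi\ge\EE_{F,G}\phi$ for all $(F,G)\in K$, with at least one strict inequality. The test $\phi$ is admissible if no test dominates it, and admissible among rank tests if no rank test does.
\end{definition}

The pair $(F,(1-\varepsilon)F+\varepsilon F^2)$ lies in $K_1$ for $0<\varepsilon\le1$, and the power against it is a polynomial in $\varepsilon$. Hence domination forces
\begin{equation}\label{eq:size}
\EE_{F,F}\psi=\EE_{F,F}\phi\quad\text{for all }F.
\end{equation}

Suppose that $G(x)=\int_0^{F(x)}g(u)\,du$ for a density $g$ on $(0,1)$. The formula of \citet{hoe51} states that
\begin{equation}\label{eq:hoeffding}
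\PP_{F,G}(W=w)=\PP_0(w)L(w),\qquad L(w)=\EE\prod_{i:\,w_i=\mathsf y}g(U_{(i)}),
\end{equation}
where $U_{(1)}<\cdots<U_{(N)}$ are uniform order statistics. For $\alpha\in(0,1)$ let $c_\alpha$ be the largest value $c$ of $L$ with $\PP_0(L\ge c)\ge\alpha$. The most powerful rank tests of size $\alpha$ against $g$ are the rank tests of size $\alpha$ which equal $1$ on $\{L>c_\alpha\}$ and $0$ on $\{L<c_\alpha\}$. Tests which maximize the average power against finitely many densities are described in the same way, with $L$ replaced by its average.

\subsection{Ranks with fixed cut points}

A \emph{composition} of $N$ is a sequence $\bk=(k_1,\ldots,k_r)$ of positive integers with sum $N$. Cut $\R$ at $r-1$ points into consecutive cells $I_1,\ldots,I_r$. Let $E_\bk$ be the event that $I_c$ contains exactly $k_c$ observations for every $c$, and put
\[
P^\bk_{F,G}(w)=\PP_{F,G}(W=w,\ E_\bk).
\]
The family of all these vectors in $\R^\W$ does not depend on where the cut points are. If $w$ is split into consecutive words $w^{(1)},\ldots,w^{(r)}$ of lengths $k_1,\ldots,k_r$, then
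\begin{equation}\label{eq:factor}
P^\bk_{F,G}(w)=m!\,n!\prod_{c}J_c(w^{(c)}),\qquad
J_c(u)=\int_{z_1<\cdots<z_{k_c},\ z_i\in I_c}\ \prod_{i=1}^{k_c} dH_{u_i}(z_i),
\end{equation}
where $H_{\mathsf x}=F$ and $H_{\mathsf y}=G$. The next lemma is the usual completeness argument for order statistics.

\begin{lemma}\label{lem:span}
For every composition $\bk$, the vectors $P^\bk_{F,G}$ with $(F,G)\in K_1$ span $\R^\W$.
\end{lemma}
\begin{proof}
Take $N$ disjoint bounded intervals, $k_c$ of them in $I_c$, numbered from left to right. Let $F$ and $G$ be mixtures of the uniform laws on these intervals, with weights $(f_i)$ and $(g_i)$. The pair lies in $K_1$ for a nonempty relatively open set of weights. If $D$ is orthogonal to all the vectors of the lemma, then $\sum_wD(w)P^\bk_{F,G}(w)$ vanishes on this set. It is a polynomial which is homogeneous in $f$ and in $g$, so it vanishes identically. Its coefficient of $\prod_{w_i=\mathsf x}f_i\prod_{w_i=\mathsf y}g_i$ is $m!\,n!\,D(w)$, whence $D=0$.
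\end{proof}

\begin{lemma}\label{lem:rankadm}
Fix $\alpha$ and finitely many alternatives. Among the rank tests of size $\alpha$ which maximize the average power against them, there is one which is admissible among rank tests against each $K\in\{K_1,K_2\}$ containing these alternatives.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:span} with $\bk=(N)$, the space $\R^\W$ has a basis $(P_j)$ consisting of laws of $W$ under $K_1$. In the compact set of maximizers, choose $\phi$ maximizing $\sum_j\EE_{P_j}\phi$. A rank test $\psi$ dominating $\phi$ has size $\alpha$ by \eqref{eq:size}, so it is also a maximizer. Then $\EE_{P_j}\psi=\EE_{P_j}\phi$ for all $j$, so $\psi=\phi$, a contradiction.
\end{proof}

\section{Admissibility of rank tests}\label{sec:adm}

\subsection{An inequality between rank patterns}

Let $\U$ be the set of the six words with two letters $\mathsf x$ and two letters $\mathsf y$. For any word $u$, let $\bar u$ be obtained by exchanging the two letters. For continuous $F$ and $G$, let $Q$ be the law on $\U$ of the word formed by two observations from each. Set
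\begin{equation}\label{eq:delta}
d(u)=6Q(u)-1,\qquad \Delta=\int(F-G)^2\,d\frac{F+G}{2}.
\end{equation}
Note that $\Delta=0$ only if $F=G$. Part (a) below is the identity $Q(\mathsf{xxyy})+Q(\mathsf{yyxx})=\frac13+2\Delta$ of \citet{leh51}.

\begin{lemma}[Four observations]\label{lem:four}
For all $u\in\U$,
\[
\text{(a)}\ \ \frac{d(\mathsf{xxyy})+d(\mathsf{yyxx})}{2}=6\Delta,\qquad
\text{(b)}\ \ \frac{|d(u)+d(\bar u)|}{2}\le12\Delta,\qquad
\text{(c)}\ \ d(u)^2\le10^4\Delta.
\]
\end{lemma}

Parts (b) and (c) are proved in Appendix~\ref{app:four}. Consider now $k$ pairs $(F_c,G_c)$, with $d_c$ and $\Delta_c$ as in \eqref{eq:delta}. The likelihood ratio $\prod_c(1+d_c(u_c))$ has mean one under the uniform law on $\U^k$. Its ANOVA decomposition shows that deleting a small symmetric set of words raises this mean by only a small multiple of $\sum_c\Delta_c$.

\begin{lemma}[Deleting a small set]\label{lem:anova}
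Let $\G\subseteq\U^k$ be invariant under $v\mapsto\bar v$, and suppose that $\delta=1-|\G|/6^k\le1/2$. Then
\[
\frac1{|\G|}\sum_{(u_1,\ldots,u_k)\in\G}\ \prod_{c=1}^k\bigl(1+d_c(u_c)\bigr)\le1+4\cdot10^4\sqrt\delta\,\sum_{c=1}^k\Delta_c .
\]
\end{lemma}

The proof is in Appendix~\ref{app:anova}. We compare the words of $\G$ with nearly periodic ones. For even $k\ge4$, let $\A_k$ be the set of words made of $k$ blocks of length four as follows. Start from $\mathsf{xxxx\,yyyy\,xxxx\,yyyy}\cdots$ or from $\mathsf{yyyy\,xxxx\,yyyy\,xxxx}\cdots$. Choose one $j\le k/2$, and replace each of the blocks $2j-1$ and $2j$ by either $\mathsf{xxyy}$ or $\mathsf{yyxx}$. Then $|\A_k|=4k$. Every word of $\A_k$ or $\U^k$ has $2k$ letters of each kind.

\begin{proposition}[A sufficient condition for inadmissibility]\label{prop:swap}
Let $k\ge4$ be even, and let $\G\subseteq\U^k$ be invariant under $v\mapsto\bar v$, with $1-|\G|/6^k\le10^{-8}k^{-2}$. Let $\phi$ be a rank test. Suppose that for some nonempty words $p,p'$ the concatenations $pvp'$ lie in $\W$ and satisfy
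\[
\phi(pvp')=0\quad(v\in\A_k),\qquad\phi(pvp')=1\quad(v\in\G).
\]
Then one and the same test dominates $\phi$ against $K_1$ and against $K_2$. It depends only on $W$ and on the numbers of observations in $k+2$ fixed cells.
\end{proposition}

\begin{proof}
Cut $\R$ at $0,1,\ldots,k$ into cells $I_0,\ldots,I_{k+1}$, and let $\bk=(|p|,4,\ldots,4,|p'|)$. Put $D(pvp')=1/|\A_k|$ for $v\in\A_k$, put $D(pvp')=-1/|\G|$ for $v\in\G$, and put $D=0$ elsewhere. Then $\psi=\phi(W)+D(W)\one_{E_\bk}$ is a test. It has the same size as $\phi$, because $\sum_wD(w)=0$.

By \eqref{eq:factor},
\[
\EE_{F,G}(\psi-\phi)=m!\,n!\,24^{-k}J_0(p)J_{k+1}(p')\,(T_\A-T_\G),
\]
where $T_\A$ and $T_\G$ are the averages of $\prod_{c=1}^k24J_c(v^{(c)})$ over $\A_k$ and $\G$. Let $a_c$ and $b_c$ be the masses of $I_c$ under $F$ and $G$, and let $\Pi=\prod_{c=1}^ka_c^2b_c^2$. If $\Pi=0$ then $T_\G=0\le T_\A$.

Otherwise, define $d_c$ and $\Delta_c$ from the laws $F$ and $G$ conditioned on $I_c$, and put $\Sigma=\sum_{c=1}^k\Delta_c$. We have
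\[
24J_c(\mathsf{xxxx})=a_c^4,\qquad24J_c(\mathsf{yyyy})=b_c^4,\qquad24J_c(u)=a_c^2b_c^2\bigl(1+d_c(u)\bigr)\quad(u\in\U).
\]
For each $j$, apply the arithmetic--geometric mean inequality to the two periodic patterns, and apply Lemma~\ref{lem:four}(a) to the two modified blocks. This gives
\[
T_\A\ge\Pi\cdot\frac2k\sum_{j=1}^{k/2}(1+6\Delta_{2j-1})(1+6\Delta_{2j})\ge\Pi\Bigl(1+\frac{12}k\Sigma\Bigr).
\]
Lemma~\ref{lem:anova} gives $T_\G\le\Pi(1+4\Sigma/k)$. Hence $T_\A-T_\G\ge8\Pi\Sigma/k$, and $\psi$ is at least as powerful as $\phi$ against every pair $(F,G)$. If $F$ is normal and $G$ is a positive shift of $F$, then $(F,G)\in K_1$ and $J_0(p)$, $J_{k+1}(p')$, $\Pi$ and $\Sigma$ are all positive. So the gain is strict for this pair.
\end{proof}

\subsection{Inadmissible most powerful rank tests}

Given $N$, consider the alternative with density
\begin{equation}\label{eq:alt}
g(u)=1-\theta\sin(tu),\qquad\theta=N^{-4},\qquad t=2\pi\Bigl\lfloor\frac N{20\pi}\Bigr\rfloor .
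\end{equation}
For $t>0$ it corresponds to $G=F-(\theta/t)(1-\cos(tF))$, so it belongs to $K_1$.

\begin{theorem}[Most powerful rank tests can be inadmissible]\label{th:main}
For every $\lambda\in(0,1/2]$ there are $N_0$ and $\beta>0$ with the following property. Let $N\ge N_0$ and $\min(m,n)\ge\lambda N$. For all $\alpha\in(0,1)$ outside a set of Lebesgue measure at most $e^{-\beta N}$, every most powerful rank test of size $\alpha$ against \eqref{eq:alt} is inadmissible against both $K_1$ and $K_2$. It is dominated by a test which depends only on the ranks and on the numbers of observations in fixed cells. The number of cells is an absolute constant.
\end{theorem}

The proof, in Appendix~\ref{app:main}, shows that these tests satisfy the hypothesis of Proposition~\ref{prop:swap}. Together with Lemma~\ref{lem:rankadm}, the theorem answers the question of the introduction.

\begin{corollary}\label{cor:main}
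Fix $\lambda\in(0,1/2]$. For almost every $\alpha\in(0,1)$, and all sufficiently large $m,n$ with $\min(m,n)\ge\lambda N$, some rank test of size $\alpha$ is admissible among rank tests but inadmissible, against both $K_1$ and $K_2$. Against $K_2$ this holds for every $\alpha\in(0,1)$.
\end{corollary}

The proof is in Appendix~\ref{app:cor}.

\begin{remark}
The following heuristic, which the proofs do not use, explains the effect of the cut points. A gap between consecutive observations which contains a fixed point behaves like the sum of two ordinary gaps, so it has twice the variance. For the words of $\A_k$, the imbalance between the two samples has its peaks and troughs exactly at the ends of the blocks. For the words of $\U^k$ it takes the same value at all these places. The cut points therefore change the second-order term of the likelihood ratio for the first family and hardly at all for the second. The ranks alone favour most of $\U^k$ over $\A_k$, while on $E_\bk$ the comparison is reversed.
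\end{remark}

\subsection{Characterization of admissible rank tests}

The test of Proposition~\ref{prop:swap} differs from $\phi$ only on one event $E_\bk$, where it is again a function of the ranks. Against $K_2$, no more general improvement ever needs to be considered.

\begin{definition}
A function $D:\W\to\R$ is $\bk$-positive if $\sum_wD(w)=0$ and $\sum_wD(w)P^\bk_{F,G}(w)\ge0$ for all continuous $F$ and $G$.
\end{definition}

\begin{theorem}[Characterization]\label{th:char}
A rank test $\phi$ is inadmissible against $K_2$ if and only if, for some composition $\bk$ of $N$, there is a $\bk$-positive $D\ne0$ with $0\le\phi+D\le1$. In that case $\phi(W)+D(W)\one_{E_\bk}$ dominates $\phi$.
\end{theorem}

The proof is in Appendix~\ref{app:char}. The use of Ramsey's theorem to make an arbitrary procedure depend only on comparisons comes from complexity theory \citep{yao81,msm85}. Here it is applied near $N$ points simultaneously, so that the improvement over $\phi$ survives in the limit. For nonrandomized tests the condition has a Bayesian form.

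\begin{corollary}[Bayesian form]\label{cor:bayes}
A nonrandomized rank test $\phi$ is admissible against $K_2$ if and only if, for every composition $\bk$ of $N$, there are finitely many pairs $(F_j,G_j)$, weights $\pi_j\ge0$ and a real $c$ such that
\[
\sum_j\pi_jP^\bk_{F_j,G_j}(w)>c\ \text{ when }\phi(w)=1,\qquad
\sum_j\pi_jP^\bk_{F_j,G_j}(w)<c\ \text{ when }\phi(w)=0.
\]
\end{corollary}
\begin{proof}
Fix $\bk$. Let $\mathcal C$ be the convex cone generated by the vectors $P^\bk_{F,G}$ and by the constant vectors of both signs. Let $O$ be the open orthant of vectors which are positive on $\{\phi=1\}$ and negative on $\{\phi=0\}$. The stated condition says that $\mathcal C\cap O\ne\emptyset$. A function $D$ as in Theorem~\ref{th:char} has nonnegative inner products with $\mathcal C$ and negative ones with $O$, so it cannot exist in that case. If $\mathcal C\cap O=\emptyset$, a separating hyperplane gives $D\neq0$ with nonnegative inner products with $\mathcal C$ and nonpositive ones with $O$. A small positive multiple of $D$ is then as in Theorem~\ref{th:char}.
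\end{proof}

\section{Conclusion}

In the two-sample problem, reduction to ranks does not preserve admissibility. Even a most powerful rank test can be improved uniformly over all continuous alternatives. Against omnibus alternatives, the correct criterion adds to the rank experiment one experiment for each further composition of $N$, and Theorem~\ref{th:main} shows that these additional conditions cannot be dropped.

The counterexample concerns the principle and has no practical consequence: the sample sizes in our proof are very large, and the gain in power is very small. We have not determined the smallest sample sizes at which the two notions of admissibility differ. Theorem~\ref{th:char} is proved only against $K_2$, because the reweighting in its proof does not preserve stochastic order.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:four}}\label{app:four}

Let $H=(F+G)/2$. The function $F-G$ is continuous, has bounded variation and vanishes at $\pm\infty$. Hence $\int\chi(F-G)\,d(F-G)=0$ for every continuous $\chi$. So $\chi(F-G)$ has the same integral under $F$, $G$ and $H$.

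(b) Let $A=\EE\,\mathrm{sgn}(Y_1-X_1)=2\int(F-G)\,dH$, so that $A^2\le4\Delta$. Conditioning on the word formed by $X_1,X_2,Y_1,Y_2$ gives
\[
A^2=\EE\bigl[\mathrm{sgn}(Y_1-X_1)\,\mathrm{sgn}(Y_2-X_2)\bigr]=Q(\mathsf{xxyy})+Q(\mathsf{yyxx})-Q(\mathsf{xyyx})-Q(\mathsf{yxxy}).
\]
Together with (a), this shows that $(d(u)+d(\bar u))/2$ equals $6\Delta$, $6\Delta-3A^2$ and $3A^2-12\Delta$ for $u=\mathsf{xxyy}$, $\mathsf{xyyx}$ and $\mathsf{xyxy}$ respectively. All three are at most $12\Delta$ in absolute value.

(c) We have $Q(u)=4\,\PP(V_1<V_2<V_3<V_4)$, where the $V_i$ are independent with laws $H_{u_i}$. Put $V_0=-\infty$ and $V_5=\infty$. By conditioning on the other three variables, we see that changing the law of one $V_i$ from $G$ to $F$ changes this probability by at most
\[
\EE|(F-G)(V_{i-1})|+\EE|(F-G)(V_{i+1})|\le2\int|F-G|\,dH\le2\sqrt\Delta .
\]
After two such changes the probability is $1/24$. Thus $|Q(u)-1/6|\le16\sqrt\Delta$ and $|d(u)|\le96\sqrt\Delta$. \qed

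\subsection{Proof of Lemma \ref{lem:anova}}\label{app:anova}

Expectations refer to the uniform law on $\U^k$. Let $\B=\U^k\setminus\G$, let $\Lambda=\prod_c(1+d_c(u_c))$ and let $\Sigma=\sum_c\Delta_c$. Since $\EE\Lambda=1$, the average to be bounded equals $1-\EE[\one_\B(\Lambda-1)]/(1-\delta)$. It therefore suffices to prove
\begin{equation}\label{eq:bad}
\EE[\one_\B(\Lambda-1)]\ge-2\cdot10^4\sqrt\delta\,\Sigma .
\end{equation}
As $\Lambda\ge0$, the left side is at least $-\delta$. This settles the case $10^4\Sigma>1$.

Suppose that $10^4\Sigma\le1$. The variables $d_c=d_c(u_c)$ are independent and centered. So the ANOVA decomposition \citep{hoe48,es81} of $\Lambda$ is
\[
\Lambda=1+\sum_cd_c+\Lambda_2,\qquad\Lambda_2=\sum_{|T|\ge2}\ \prod_{c\in T}d_c,
\]
where $T$ ranges over subsets of $\{1,\ldots,k\}$ and the terms are mutually orthogonal.

Since $\B$ is invariant under exchange of the letters, we may replace $d_c(u_c)$ by $(d_c(u_c)+d_c(\bar u_c))/2$ in $\EE[\one_\B d_c]$. By Lemma~\ref{lem:four}(b), the first-order terms contribute at most $12\delta\Sigma$ in absolute value.

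Put $x=\sum_c\EE d_c^2$. By Lemma~\ref{lem:four}(c), $x\le10^4\Sigma\le1$. Orthogonality gives
\[
\EE\Lambda_2^2=\prod_c(1+\EE d_c^2)-1-x\le e^x-1-x\le x^2.
\]
By the Cauchy--Schwarz inequality, $|\EE[\one_\B\Lambda_2]|\le10^4\sqrt\delta\,\Sigma$. This proves \eqref{eq:bad}. \qed

\subsection{Proof of Theorem \ref{th:main}}\label{app:main}

Throughout, $N$ is large in terms of $\lambda$. We use the inequality of \citet{mcd89}: if a function $f$ of $r$ independent variables changes by at most $h$ when one variable is changed, then $\PP(f-\EE f\ge x)\le\exp(-2x^2/(rh^2))$ for $x>0$.

\paragraph{Step 1: Fourier coefficients of order statistics.}
For $1\le i\le N$ put $\|i\|=\min(i,N+1-i)$ and
\[
\gamma_i=\EE\cos(tU_{(i)}),\qquad\sigma_i=\EE\sin(tU_{(i)}),\qquad\tau_{ij}=\EE\cos\bigl(t(U_{(i)}+U_{(j)})\bigr)\quad(i<j).
\]
We claim that there are absolute constants $C$ and $\rho<1$ such that
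\begin{equation}\label{eq:decay}
|\gamma_i|,\ |\sigma_i|\le C\rho^{\|i\|},\qquad|\tau_{ij}|\le C\rho^{\max(\|i\|,\|j\|)}.
\end{equation}

Let $\xi_0,\ldots,\xi_N$ be the uniform spacings, and let $t_0,\ldots,t_N\in\{0,t,2t\}$. The convolution on $[0,\infty)$ of the functions $x\mapsto e^{\ii t_lx}$ takes the value $\EE\exp(\ii\sum_lt_l\xi_l)/N!$ at $x=1$. Its Laplace transform is $\prod_l(\zeta-\ii t_l)^{-1}$. Inverting along the line $\zeta=(N+1)(1+\ii y)$ gives
\[
\Bigl|\EE\exp\Bigl(\ii\sum_lt_l\xi_l\Bigr)\Bigr|\le\frac{N!\,e^{N+1}}{2\pi(N+1)^N}\int_\R\ \prod_{l=0}^N\bigl(1+(y-\omega_l)^2\bigr)^{-1/2}dy,\qquad\omega_l=\frac{t_l}{N+1}.
\]
The prefactor is $O(\sqrt N)$ by Stirling's formula. Let $\omega^*$ be the most frequent of the $\omega_l$, and write its multiplicity as $N+1-\nu\ge(N+1)/3$. Since $t/(N+1)\to1/10$, distinct values of $\omega_l$ differ by at least $1/20$. So for every $y$, at least $\nu$ of the $\omega_l$ satisfy $|y-\omega_l|\ge1/40$. Splitting each exponent $-1/2$ into two halves, we bound the integrand by
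\[
\rho^\nu\bigl(1+(y-\omega^*)^2\bigr)^{-(N+1)/12},\qquad\rho=(1+1/1600)^{-1/4}.
\]
The last factor has integral $O(N^{-1/2})$, so the expectation is at most $C\rho^\nu$ in modulus. For $tU_{(i)}$ we have $\nu=\|i\|$. For $t(U_{(i)}+U_{(j)})$ the multiplicities are $i$, $j-i$ and $N+1-j$, so
\[
\nu=\min(N+1-i,\ N+1-j+i,\ j)\ge\max(\|i\|,\|j\|).
\]
This proves \eqref{eq:decay}.

For fixed $d$, the variable $(N+1)U_{(d)}$ converges in law to a gamma variable of shape $d$. Hence
\begin{equation}\label{eq:limit}
\gamma_d\longrightarrow\gamma_d^\infty=\mathrm{Re}\,z^d,\qquad z=\frac1{1-\ii/10},\qquad|\gamma_d^\infty|\le C\rho^d.
\end{equation}

\paragraph{Step 2: the likelihood ratio.}
Identify a word with the sequence $s$ given by $s_i=1$ for the letter $\mathsf y$ and $s_i=-1$ for the letter $\mathsf x$. Add $s_0=-1$, put $y_i=(1+s_i)/2$, and define
\[
S(s)=\sum_{0\le i<j\le N}\gamma_{j-i}s_is_j .
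\]
Since $t$ is a positive multiple of $2\pi$, we have $\gamma_d=\gamma_{N+1-d}$ and $\sum_{d=1}^N\gamma_d=N\int_0^1\cos(tu)\,du=0$. Thus the coefficients of $S$ form a circulant matrix on the cycle $\mathbb Z/(N+1)\mathbb Z$, with zero diagonal and zero row sums. In particular $S=4\sum_{1\le i<j\le N}\gamma_{j-i}y_iy_j$.

Put $C_1=2C\sum_{d\ge1}d\rho^d$. At most $2d$ pairs at cyclic distance $d$ have exactly one point in a given arc. Hence every arc $I$ of the cycle satisfies
\begin{equation}\label{eq:arc}
\sum_{i\in I,\ j\notin I}|\gamma_{|i-j|}|\le C_1 .
\end{equation}
So changing one letter changes $S$, or any subsum of it, by at most $2C_1$.

Expand the product in \eqref{eq:hoeffding}. The terms of order three and higher in $\theta$ sum to at most $(N\theta)^3$ in absolute value. The difference $U_{(j)}-U_{(i)}$ has the law of $U_{(j-i)}$, so $\EE[\sin(tU_{(i)})\sin(tU_{(j)})]=(\gamma_{j-i}-\tau_{ij})/2$. Therefore, uniformly in $s$,
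\begin{equation}\label{eq:expand}
\frac8{\theta^2}\bigl(L(s)-1\bigr)=S(s)-\frac8\theta\sum_i\sigma_iy_i-4\sum_{i<j}\tau_{ij}y_iy_j+O(1/N).
\end{equation}
Let $b=\lceil\sqrt N\rceil$. By \eqref{eq:decay}, the terms of the last two sums which involve an index $i$ with $\|i\|>b$ contribute $O(N^5\rho^b)=o(1)$. Consequently, if $s$ and $s^*$ have the same first $b$ and the same last $b$ letters, then
\begin{equation}\label{eq:compare}
\Bigl|\frac8{\theta^2}\bigl(L(s)-L(s^*)\bigr)-\bigl(S(s)-S(s^*)\bigr)\Bigr|<1 .
\end{equation}

\paragraph{Step 3: the exceptional levels.}
If $y_1,\ldots,y_N$ are independent Bernoulli variables with mean $n/N$, then $\EE S=0$ because the row sums vanish. The event $\sum_iy_i=n$ has probability at least $1/(N+1)$, and conditioning on it yields $\PP_0$. McDiarmid's inequality gives, for $x>0$,
\begin{equation}\label{eq:conc}
\PP_0(|S|>xN)\le2(N+1)\exp\bigl(-x^2N/(2C_1^2)\bigr).
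\end{equation}
Call $\alpha$ \emph{regular} if some $s^*\in\W$ has $L(s^*)=c_\alpha$ and $|S(s^*)|\le\lambda N/10$. For each value $c$ of $L$, the set $\{\alpha:c_\alpha=c\}$ has measure $\PP_0(L=c)$. So the levels which are not regular have measure at most $\PP_0(|S|>\lambda N/10)\le e^{-\beta N}$, for some $\beta=\beta(\lambda)>0$.

From now on $\alpha$ is regular, $s^*$ is as above, and $\phi$ is a most powerful rank test of size $\alpha$.

\paragraph{Step 4: the two families of words.}
For a word $v$ of length $4k$ put $q(v)=\sum_{i<j}\gamma^\infty_{j-i}v_iv_j$. By \eqref{eq:limit}, changing one letter changes $q$ by at most $2C_1$.

The periodic sequence $\mathsf{xxxxyyyy}\cdots$ has autocorrelations $(r_1,r_2,r_3,r_4)=(\frac12,0,-\frac12,-1)$, with $r_{d+4}=-r_d$. Put
\[
\mu_0=\sum_{d\ge1}r_d\gamma_d^\infty=\mathrm{Re}\,\frac{z/2-z^3/2-z^4}{1+z^4}=\mathrm{Re}\,\frac{-1.015-0.0995\,\ii}{1.9401-0.396\,\ii}<-0.492 .
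\]
For even $k$, either periodic word of length $4k$ has $|q-4k\mu_0|\le\sum_dd|\gamma^\infty_d|\le C_1$. A word of $\A_k$ differs from one of them in four letters. Hence
\begin{equation}\label{eq:qA}
q(v)\le4k\mu_0+9C_1\qquad(v\in\A_k).
\end{equation}

Now let $v$ be uniform on $\U^k$. Its letters are centered, letters in different blocks are independent, and distinct letters in one block have correlation $-1/3$. So $\EE q(v)=4k\mu_1$, where
\[
\mu_1=-\frac{3\gamma_1^\infty+2\gamma_2^\infty+\gamma_3^\infty}{12}=-\frac1{12}\Bigl(\frac3{1.01}+\frac{2\cdot0.99}{1.01^2}+\frac{0.97}{1.01^3}\Bigr)>-0.488 .
\]
Let $\kappa=0.004<\mu_1-\mu_0$, and define
\begin{equation}\label{eq:qG}
\G=\{v\in\U^k:\ q(v)\ge4k\mu_0+2k\kappa\}.
\end{equation}
This set is invariant under $v\mapsto\bar v$. McDiarmid's inequality, applied to the $k$ blocks with $h=8C_1$, gives $1-|\G|/6^k\le\exp(-k\kappa^2/(8C_1^2))$. Fix an even $k\ge4$ such that
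\[
\exp\bigl(-k\kappa^2/(8C_1^2)\bigr)\le10^{-8}k^{-2},\qquad k\kappa\ge14C_1+2 .
\]
This $k$ is an absolute constant.

\paragraph{Step 5: placing the critical value between the two families.}
Let $p$ and $e$ be the first $b$ and the last $b$ letters of $s^*$. Consider the words $pvfe\in\W$ with $v\in\A_k\cup\G$. The word $f$ has prescribed numbers of letters of each kind. These numbers do not depend on $v$, and each is at least $\lambda N-2b-2k$. Let $R(f)$ be the part of the sum $S(pvfe)$ over pairs with neither index in the positions of $v$. By \eqref{eq:limit} and \eqref{eq:arc},
\begin{equation}\label{eq:split}
|S(pvfe)-q(v)-R(f)|\le C_1+1 .
\end{equation}

We show that $R$ takes values above $\lambda N/9$ and below $-\lambda N/9$. Let $r=\lfloor\lambda N/4\rfloor$. Let $f$ begin with $r$ pairs $(\eta_j,\eta_j)$, where the $\eta_j$ are signs, and continue with all its remaining letters $\mathsf x$ and then all its remaining letters $\mathsf y$. For independent uniform signs, the part of $R$ within the first $2r$ letters of $f$ has mean $r\gamma_1$. So it is at least $r\gamma_1$ for some choice of signs.

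The rest of $R$ is $O(\sqrt N)$, for three reasons:
\begin{itemize}
\item By the zero row sums and \eqref{eq:arc}, the part within an arc of equal letters is at most $C_1/2$ in absolute value.
\item The part within the arc formed by $e$, $s_0$ and $p$ is at most $(2b+1)C_1$ in absolute value.
\item By \eqref{eq:arc}, the terms between these four arcs total at most $4C_1$.
\end{itemize}
Since $\gamma_1\to1/1.01$, we obtain $R(f)>\lambda N/9$. Using pairs $(\eta_j,-\eta_j)$ instead gives $R(f)<-\lambda N/9$.

Any two choices of $f$ are joined by a sequence of transpositions, each of which changes $R$ by at most $4C_1$. Since $|S(s^*)|\le\lambda N/10$ and $k$ is fixed, some $f$ satisfies
\[
\bigl|R(f)-\bigl(S(s^*)-4k\mu_0-k\kappa\bigr)\bigr|\le4C_1 .
\]
Put $p'=fe$. By \eqref{eq:qA}, \eqref{eq:qG} and \eqref{eq:split},
\begin{align*}
S(pvp')&\le S(s^*)-k\kappa+14C_1+1\le S(s^*)-1&&(v\in\A_k),\\
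S(pvp')&\ge S(s^*)+k\kappa-5C_1-1\ge S(s^*)+1&&(v\in\G).
\end{align*}
By \eqref{eq:compare}, $L(pvp')<c_\alpha$ in the first case and $L(pvp')>c_\alpha$ in the second. So $\phi(pvp')=0$ for $v\in\A_k$ and $\phi(pvp')=1$ for $v\in\G$. Proposition~\ref{prop:swap} completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:main}}\label{app:cor}

There are fewer than $N$ pairs $(m,n)$ with sum $N$, and $\sum_NNe^{-\beta N}<\infty$. By the Borel--Cantelli lemma, almost every $\alpha$ is exceptional in Theorem~\ref{th:main} for only finitely many pairs. Lemma~\ref{lem:rankadm} then gives the first assertion.

For the second, let $L$ be the average of the likelihood ratios \eqref{eq:hoeffding} for the four densities $1\pm\theta\sin(tu)$ and $1\pm\theta\cos(tu)$, all of which belong to $K_2$. The terms in $\sigma_i$ and $\tau_{ij}$ cancel, and \eqref{eq:expand} becomes $8\theta^{-2}(L-1)=S+O(1/N)$.

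Fix $\alpha$ and a word $s^*$ with $L(s^*)=c_\alpha$. If $S(s^*)>\lambda N/10$, then
\[
\alpha\le\PP_0(L\ge c_\alpha)\le\PP_0(S>\lambda N/11).
\]
If $S(s^*)<-\lambda N/10$, then similarly $1-\alpha\le\PP_0(S<-\lambda N/11)$. By \eqref{eq:conc}, both are impossible for large $N$. So $\alpha$ is regular, Steps 4 and 5 apply unchanged, and Lemma~\ref{lem:rankadm} concludes. \qed

\subsection{Proof of Theorem \ref{th:char}}\label{app:char}

If $D$ is as in the statement, the test $\phi(W)+D(W)\one_{E_\bk}$ has the same size as $\phi$ and at least the same power. The gain is somewhere strict by Lemma~\ref{lem:span}.

For the converse we use the product Ramsey theorem \citep[Section 5.1]{grs90}. Given $\ell$, integers $k_1,\ldots,k_N\ge0$ and a number of colours, it provides $M$ with the following property. If $B_1,\ldots,B_N$ are disjoint sets of size at least $M$, and the sets having $k_i$ points in each $B_i$ are coloured, then there are subsets $B_i'\subseteq B_i$ of size $\ell$ within which all such sets have the same colour. By repeated application, this can be arranged simultaneously for all $(k_1,\ldots,k_N)$ with sum $N$.

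\paragraph{Step 1: reduction to Lebesgue points.}
Suppose that $\psi$ dominates $\phi$ against $K_2$. Let $D(z,w)$ be the average of $\psi-\phi$ over the $m!\,n!$ data sets with $Z=z$ and $W=w$. Then $0\le\phi(w)+D(z,w)\le1$. By \eqref{eq:size},
\begin{equation}\label{eq:pos}
\EE_{F,G}D(Z,W)\ge0\ \text{ for all }F,G,\quad\text{with equality if }F=G.
\end{equation}
The inequality is strict for some $(F_0,G_0)$. So $D$ is nonzero on a set of positive $H^{\otimes N}$-measure, where $H=(F_0+G_0)/2$.

The quantile function of $H$ is strictly increasing. It preserves words, maps continuous laws to continuous laws, and maps the uniform law to $H$. After composing with it, we may assume that $D$ is defined on increasing $N$-tuples in $(0,1)$, satisfies \eqref{eq:pos} for laws on $(0,1)$, and is not zero Lebesgue-almost everywhere. Fix a Lebesgue point $z^*$ of the $\R^\W$-valued function $z\mapsto D(z,\cdot)$ with $D(z^*,\cdot)\neq0$.

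Let $B\subset(0,1)$ be a finite set all of whose increasing $N$-tuples are Lebesgue points. Draw the two samples from laws $f$ and $g$ on $B$, and let $T$ be the event that some point is drawn twice. Add independent noise, uniform on $(-\varepsilon,\varepsilon)$, to each observation. Applying \eqref{eq:pos} and letting $\varepsilon\to0$ gives, since $|D|\le1$,
\begin{equation}\label{eq:discrete}
\EE[D(Z,W);T^c]\ge-\PP(T),\qquad\text{and}\qquad\EE[D(Z,W);T^c]\le\PP(T)\ \text{ if }f=g.
\end{equation}

\paragraph{Step 2: a limit depending only on ranks and counts.}
Fix $\ell\ge N$. Partition $[-1,1]^\W$ into finitely many sets of diameter at most $1/\ell$ in the maximum norm, and use these sets as colours. Let $M$ be given by Ramsey's theorem.

Let $B_i$ consist of $M$ independent uniform points of $(z_i^*-\varepsilon,z_i^*+\varepsilon)$. Almost surely, all increasing $N$-tuples from $\bigcup_iB_i$ are Lebesgue points. Since $z^*$ is a Lebesgue point, with probability tending to one as $\varepsilon\to0$ every $z\in B_1\times\cdots\times B_N$ has $\|D(z,\cdot)-D(z^*,\cdot)\|_\infty\le1/\ell$. Fix sets $B_1<\cdots<B_N$ with both properties.

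Colour each increasing $N$-tuple $z$ by the set containing $D(z,\cdot)$. We obtain subsets $B_i'\subseteq B_i$ of size $\ell$ and vectors $D^\ell_\bk\in\R^\W$, indexed by the $\bk\in\{0,\ldots,N\}^N$ with sum $N$. They satisfy $0\le\phi+D_\bk^\ell\le1$, and $\|D(z,\cdot)-D^\ell_\bk\|_\infty\le1/\ell$ whenever $z$ has $k_i$ points in each $B_i'$. Along a subsequence $\ell\to\infty$, every $D^\ell_\bk$ converges to some $D_\bk$. Then
\[
0\le\phi+D_\bk\le1,\qquad D_{(1,\ldots,1)}=D(z^*,\cdot)\ne0 .
\]

Cut $\R$ into $N$ cells $I_1,\ldots,I_N$, and let $\bK$ be the vector of the numbers of observations in them. Given continuous $F$ and $G$, split each cell into $\ell$ consecutive intervals of $(F+G)$-mass at most $2/\ell$. Send the $j$-th interval of $I_i$ to the $j$-th point of $B_i'$. For the image samples, $\PP(T)\le N^2/\ell$. Off $T$, the map preserves the word and the counts. Applying \eqref{eq:discrete} and passing to the limit, we find
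\begin{equation}\label{eq:counts}
\sum_\bk\EE_{F,G}[D_\bk(W);\ \bK=\bk]\ge0,\quad\text{with equality if }F=G.
\end{equation}

\paragraph{Step 3: isolating one composition.}
For $x>0$, multiply both $dF$ and $dG$ by $x^{(N+1)^i}$ on $I_i$ and renormalize. Up to a common positive factor, this multiplies the term $\bk$ of \eqref{eq:counts} by $x^{e(\bk)}$, where $e(\bk)=\sum_ik_i(N+1)^i$. These exponents are distinct. Among the $\bk$ with $D_\bk\ne0$, choose the one with the largest exponent. This choice does not depend on $F$ and $G$. Letting $x\to\infty$ gives
\[
\EE_{F,G}[D_\bk(W);\ \bK=\bk]\ge0\ \text{ for all }F,G,\quad\text{with equality if }F=G.
\]
Taking $F=G$ with positive mass on every cell shows that $\sum_wD_\bk(w)=0$.

Finally, delete the zero entries of $\bk$ to obtain a composition $\bk'$. Any continuous pair can be transported by an increasing map from the interiors of the cells of $\bk'$ to the interiors of the cells $I_i$ with $k_i>0$. Hence $D_\bk$ is $\bk'$-positive. It is nonzero and satisfies $0\le\phi+D_\bk\le1$, as required. \qed

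\end{document}
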